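\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\DA}{\mathcal{D}_A}
\newcommand{\DB}{\mathcal{D}_B}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{A short proof of Matsumoto's theorems on orbit equivalence,
flow equivalence and circle actions on Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

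\begin{document}
\maketitle

\begin{abstract}
Matsumoto showed that continuous orbit equivalence and flow equivalence of
Markov shifts transport the circle actions fixing the diagonal of a
Cuntz--Krieger algebra, and that the diagonal and the gauge action together
characterize eventual conjugacy. We prove these theorems from the definitions.
The algebra is represented on a single aperiodic orbit, where each of these
actions is implemented by diagonal unitaries.
\end{abstract}

\section{Introduction and Preliminaries}

Throughout, $A$ and $B$ are irreducible square $\{0,1\}$-matrices which are not
permutation matrices. The sequences $(x_n)$ with $A(x_n,x_{n+1})=1$ for all $n$
form a Cantor set, written $X_A$ when $n$ runs over $\N=\{1,2,\dots\}$ and
$\bar X_A$ when $n$ runs over $\Z$. All shift maps are written $\sigma$. The
cylinder $U_\mu\subset X_A$ consists of the sequences beginning with the word
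$\mu$. We put $\Zp=\N\cup\{0\}$, and $f^n=\sum_{i=0}^{n-1}f\circ\sigma^i$ for a
real function $f$ and $n\in\Zp$. Composition of maps is often written as
juxtaposition. If $k$ is an integer-valued function, $\sigma^kp$ means the map
$x\mapsto\sigma^{k(x)}(p(x))$.

The Cuntz--Krieger algebra $\OA$ is the universal $C^*$-algebra generated by
partial isometries $S_i$ with $\sum_jS_jS_j^*=1$ and
$S_i^*S_i=\sum_jA(i,j)S_jS_j^*$. Put $S_\mu=S_{\mu_1}\cdots S_{\mu_n}$, and
$S_\mu=1$ for the empty word. We take three basic facts from \cite{CK}: the
algebra $\OA$ is simple; the elements $S_\mu S_\nu^*$ span a dense subspace;
and $S_\mu S_\mu^*\mapsto\chi_{U_\mu}$ identifies the $C^*$-algebra $\DA$
generated by these projections with $C(X_A)$. For an integer-valued function
$f$ and $t\in\RZ$, put $U_t(f)=\exp(2\pi\sqrt{-1}\,tf)$. Each $f\in C(X_A,\Z)$
defines a circle action on $\OA$, trivial on $\DA$, by
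\[
\rho^{A,f}_t(S_i)=U_t(f)S_i .
\]
The gauge action is $\rho^A=\rho^{A,1}$. The ordered cohomology group $H^A$ is
$C(X_A,\Z)$ modulo the coboundaries $b-b\circ\sigma$, $b\in C(X_A,\Z)$. Its
positive elements are the classes of nonnegative functions.

A continuous map $p:X_A\to X_B$ is an \emph{orbit map} (cf.\ \cite{MaJOT}) if
\begin{equation}\label{eq:orbit}
\sigma^{k(x)}(p(\sigma x))=\sigma^{l(x)}(p(x)),\qquad x\in X_A,
\end{equation}
for some $k,l\in C(X_A,\Zp)$. As in \cite{MM2}, define a homomorphism
$\Psi_p:C(X_B,\Z)\to C(X_A,\Z)$ by
\begin{equation}\label{eq:Psi}
\Psi_p(f)(x)=f^{l(x)}(p(x))-f^{k(x)}(p(\sigma x)).
\end{equation}
A homeomorphism $h$ is a \emph{continuous orbit equivalence} if $h$ and
$h^{-1}$ are orbit maps. It is an \emph{eventual conjugacy} if one can take
$l=k+1$ for both of them.

For a continuous function $g_A>0$ on $\bar X_A$, the suspension flow is the
quotient of $\bar X_A\times\R$ by the homeomorphism
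$\gamma_A(x,t)=(\sigma x,t-g_A(x))$, with $\R$ acting by translation. The
two-sided shifts $\bar X_A$ and $\bar X_B$ are \emph{flow equivalent} if their
suspension flows are topologically conjugate for some $g_A$ and $g_B$. Let
$\cK$ be the algebra of compact operators on $\ell^2(\N)$, and $\cC$ its
diagonal subalgebra.

We shall prove the three main theorems of Matsumoto's paper \cite{Ma}.

\begin{theorem}[{\cite[Theorem 1.1]{Ma}}]\label{thm:coe}
For every continuous orbit equivalence $h:X_A\to X_B$ there is an isomorphism
$\Phi:\OA\to\OB$ with $\Phi(\DA)=\DB$ and
\[
\Phi\circ\rho^{A,f}_t=\rho^{B,\Psi_{h^{-1}}(f)}_t\circ\Phi,
\qquad f\in C(X_A,\Z),\ t\in\RZ .
\]
Moreover, $\Psi_{h^{-1}}$ induces an isomorphism $H^A\to H^B$ of ordered
groups.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Ma}}]\label{thm:ev}
An eventual conjugacy $X_A\to X_B$ exists if and only if some isomorphism
$\Phi:\OA\to\OB$ satisfies $\Phi(\DA)=\DB$ and
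$\Phi\circ\rho^A_t=\rho^B_t\circ\Phi$ for all $t\in\RZ$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Ma}}]\label{thm:fe}
Let $\bar X_A$ and $\bar X_B$ be flow equivalent. Then there are
\begin{enumerate}
\item an isomorphism $\Phi:\OA\otimes\cK\to\OB\otimes\cK$ with
$\Phi(\DA\otimes\cC)=\DB\otimes\cC$,
\item a positive homomorphism $\varphi:C(X_A,\Z)\to C(X_B,\Z)$ inducing an
isomorphism $H^A\to H^B$ of ordered groups, and
\item for each $f\in C(X_A,\Z)$, a unitary one-cocycle $u^f_t$ for
$\rho^{A,f}\otimes\id$ in the multiplier algebra of $\OA\otimes\cK$, such that
\[
\Phi\circ\Ad(u^f_t)\circ(\rho^{A,f}_t\otimes\id)
=(\rho^{B,\varphi(f)}_t\otimes\id)\circ\Phi,\qquad t\in\RZ .
\]
\end{enumerate}
\end{theorem}

Here a one-cocycle for an action $\alpha$ is a continuous family with
$u_{t+s}=u_t\alpha_t(u_s)$. Ours will have the special form $U_t(b)\otimes1$
with $b\in C(X_A,\Z)$.

The proofs in \cite{Ma} rest on a good deal of earlier work.
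Theorem \ref{thm:coe} needs the invertibility and positivity of $\Psi_h$. These
are obtained in \cite[Sections 3--5]{MM2} from identities between iterated sums
and the periodic orbit criterion of Boyle and Handelman \cite{BH}. The groupoid
arguments for positivity in \cite{MM1,CEOR} also pass through periodic orbits.
Theorem \ref{thm:ev} needs the main theorem of \cite{MaPacific}. The later
proof of Carlsen and Rout \cite{CR}, valid for all graphs, uses instead the
reconstruction of the graph groupoid from the algebra \cite{BCW}. For
Theorem \ref{thm:fe}, a flow equivalence is factored into matrix moves by the
theorems of Parry--Sullivan \cite{PS} and Williams \cite{Wi}, and a version of
Brown's stabilization argument \cite{Br} is applied to each kind of move. Brix
and Carlsen \cite{BC} have since treated general subshifts by groupoid methods.

None of these results is used below. On an aperiodic orbit every $f$ can be
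written as $F-F\circ\sigma$. Then $\rho^{A,f}_t$ is $\Ad(U_t(F))$, and $\Psi_p$
is just $F\mapsto F\circ p$, so that equivariance and invertibility need no
computation. Positivity follows by erasing a common prefix
(Lemma \ref{lem:weak}). These arguments only require $p$ to be invertible up to
shifts, and a flow equivalence supplies such a map directly. Thus
Theorems \ref{thm:coe} and \ref{thm:fe} come from the same two propositions.
The converse half of Theorem \ref{thm:ev} takes one norm approximation.

Several ingredients are borrowed. The unitary $e_x\mapsto e_{h(x)}$ is that of
\cite{MaPacific,Ma}. Representations on one orbit are instances of permutative
representations (see \cite{Ka}), and it is standard that a cocycle becomes a
coboundary on a free orbit. Our weak equivalences are a concrete form of
similarity of groupoids (cf.\ \cite{Matui}). Maps of the form $\sigma^bh$
appear in \cite[Section 3]{CEOR}, where $b$ is obtained from positivity. We
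argue in the opposite direction, finding $b$ by the longest common prefix
normalization of transducers \cite{GNS,BCMNO}. The first half of
Proposition \ref{prop:converse} is a direct proof of a result of
\cite{MaPacific}, and is close to the description of normalizing partial
isometries in \cite[Theorem 10.1]{HPP}. The comparison of two cross sections in
Lemma \ref{lem:flow} follows the viewpoint of \cite{PS}, and
Lemma \ref{lem:lift} adapts a device used for conjugacies in
\cite[Theorem 5.1]{CR}.

\section{Circle actions}

The \emph{orbit} of $x\in X_A$ is the set of $y$ with $\sigma^ky=\sigma^lx$ for
some $k,l\in\Zp$. Each orbit is countable, and is dense because $A$ is
irreducible. Call an orbit \emph{aperiodic} if it contains no periodic point.
There are uncountably many orbits, and all but countably many are aperiodic.

Let $\Omega$ be an aperiodic orbit, and $(e_x)$ the standard basis of
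$\ell^2(\Omega)$. Put $S_ie_x=e_{ix}$ if $ix\in X_A$, and $S_ie_x=0$ otherwise.
These operators satisfy the defining relations of $\OA$. The resulting
representation is faithful since $\OA$ is simple, and $\DA=C(X_A)$ acts in it
by multiplication. A \emph{potential} of $f\in C(X_A,\Z)$ is a function
$F:\Omega\to\Z$, possibly unbounded, with $f=F-F\circ\sigma$ on $\Omega$. By
telescoping,
\begin{equation}\label{eq:tele}
F(x)-F(y)=f^k(x)-f^l(y)\qquad\text{if } x,y\in\Omega,\ \sigma^kx=\sigma^ly .
\end{equation}

\begin{lemma}\label{lem:pot}
Every $f\in C(X_A,\Z)$ has a potential. For any potential $F$, the diagonal
unitary $U_t(F)$ on $\ell^2(\Omega)$ satisfies $\rho^{A,f}_t=\Ad(U_t(F))$ on
$\OA$.
\end{lemma}

\begin{proof}
Fix $o\in\Omega$, and put $F(x)=f^k(x)-f^l(o)$ whenever $\sigma^kx=\sigma^lo$.
This is well defined: $x$ determines $k-l$ by aperiodicity, and increasing both
$k$ and $l$ by one does not change the value. Taking $k\ge1$ gives
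$F(x)-F(\sigma x)=f(x)$. Any potential satisfies $F(ix)-F(x)=f(ix)$, which says
that $U_t(F)S_iU_t(F)^*=U_t(f)S_i$.
\end{proof}

For continuous maps $\alpha,\beta$ from a space $V$ to $X_A$, write
$\alpha\sim\beta$ if each point of $V$ has a neighborhood on which
$\sigma^k\alpha=\sigma^l\beta$ for some constants $k,l\in\Zp$. This is an
equivalence relation, and it is preserved by composition on the right with
continuous maps. If $V$ is a Cantor set, a clopen partition shows that
$\alpha\sim\beta$ if and only if $\sigma^k\alpha=\sigma^l\beta$ for some
$k,l\in C(V,\Zp)$.

To treat $\OA$ and $\OA\otimes\cK$ together, let $I$ be either a singleton or
$\N$. Let $\cK_I$ be the compact operators on $\ell^2(I)$, with matrix units
$\theta_{mn}$ and diagonal $\cC_I$. Then $\OA\otimes\cK_I$ acts faithfully on
$\ell^2(\Omega\times I)$, and $\DA\otimes\cC_I=C_0(X_A\times I)$. Write $\pr$
for the projection $X_A\times I\to X_A$. A \emph{prefix exchange} is a
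continuous injection $\alpha:V\to X_A\times I$, defined on a compact open set
$V\subset X_A\times I$, with $\pr\,\alpha\sim\pr$ on $V$. It defines a partial
isometry on $\ell^2(\Omega\times I)$ by $T_\alpha e_z=e_{\alpha(z)}$ for
$z\in V$ and $T_\alpha e_z=0$ for $z\notin V$.

\begin{lemma}\label{lem:gen}
The $C^*$-algebra generated by the $T_\alpha$ is $\OA\otimes\cK_I$.
\end{lemma}

\begin{proof}
The generator $S_i\otimes\theta_{mn}$ is $T_\alpha$ for $\alpha(x,n)=(ix,m)$.
Conversely, the domain of a prefix exchange $\alpha$ splits into finitely many
compact open sets $E\times\{n\}$, on each of which
$\alpha(\nu x,n)=(\mu x,m)$ for fixed $\mu,\nu,m$. So $T_\alpha$ is the sum of
the corresponding operators $S_\mu S_\nu^*\chi_E\otimes\theta_{mn}$.
\end{proof}

\section{Continuous orbit equivalence and circle actions}

A continuous map $p:X_A\to X_B$ is an orbit map exactly when $p\sigma\sim p$.
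In that case $p\sigma^k\sim p$ for all $k\in\Zp$, so $\alpha\sim\beta$ implies
$p\alpha\sim p\beta$. We call an orbit map $p$ a \emph{weak equivalence} if
there is an orbit map $q:X_B\to X_A$, called a \emph{weak inverse}, with
\[
qp\sim\id,\qquad pq\sim\id .
\]
Every continuous map $p'\sim p$ is then a weak equivalence with the same weak
inverse. A continuous orbit equivalence $h$ is a weak equivalence, with weak
inverse $h^{-1}$.

\begin{lemma}\label{lem:weak}
Let $p:X_A\to X_B$ be a weak equivalence.
\begin{enumerate}
\item $p$ is a local homeomorphism.
\item There is $p'\sim p$ with $p'\sigma=\sigma^cp'$ for some
$c\in C(X_A,\Zp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q$ be a weak inverse. Since $\sigma$ is a local homeomorphism, so is
every map $\alpha\sim\id$. This applies to $qp$ and $pq$, so $p$ and $q$ are
locally injective. If $q$ is injective on an open set $W$, and
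$V\subset p^{-1}(W)$ is open, then $p(V)=W\cap q^{-1}(qp(V))$ is open. Hence
$p$ is an open map.

(ii) Let $d_n(x)$ be the length of the longest common prefix of the points of
$p(U_{x_1\cdots x_n})$. It is finite by (i). The functions $d_n$ are
continuous, and $d_{n+1}\ge d_n$. Take $k,l$ as in \eqref{eq:orbit}, and choose
$m\ge1$ so that $x_1\cdots x_{m+1}$ determines the numbers $k(x)$ and $l(x)$,
the first $l(x)$ letters of $p(x)$, and the first $k(x)$ letters of
$p(\sigma x)$. On a cylinder $V=U_{x_1\cdots x_{m+1}}$ we then have
\[
p(z)=\mu\,\tau(z),\qquad p(\sigma z)=\nu\,\tau(z)\qquad(z\in V)
\]
for fixed words $\mu,\nu$ and a map $\tau:V\to X_B$. Let $j$ be the length of
the longest common prefix of $\tau(V)$. Since
$\sigma(V)=U_{x_2\cdots x_{m+1}}$, we have $d_{m+1}(x)=|\mu|+j$ and
$d_m(\sigma x)=|\nu|+j$. Therefore
\[
\sigma^{d_m(\sigma x)}(p(\sigma x))=\sigma^j(\tau(x))
=\sigma^{d_{m+1}(x)}(p(x)).
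\]
Take $p'=\sigma^{d_m}p$ and $c=d_{m+1}-d_m$.
\end{proof}

For the next two propositions, fix a weak equivalence $p$ and a weak inverse
$q$. They induce mutually inverse bijections between the orbits of $X_A$ and
those of $X_B$. Avoiding countably many orbits, we can thus choose aperiodic
orbits $\Omega_A$ and $\Omega_B$ with
\[
p^{-1}(\Omega_B)=\Omega_A,\qquad q^{-1}(\Omega_A)=\Omega_B .
\]
We represent $\OA$ and $\OB$ on these orbits. If $F$ is a potential of
$f\in C(X_B,\Z)$ and $x\in\Omega_A$, then by \eqref{eq:tele} the right side of
\eqref{eq:Psi} equals $F(p(x))-F(p(\sigma x))$. In other words,
\begin{equation}\label{eq:pull}
F\circ p\ \text{ is a potential of }\ \Psi_p(f).
\end{equation}
As $\Omega_A$ is dense, this shows in particular that $\Psi_p$ does not depend
on the choice of $k,l$.

\begin{proposition}\label{prop:coh}
The maps $\Psi_p$ and $\Psi_q$ induce mutually inverse isomorphisms between the
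ordered groups $H^B$ and $H^A$. If $qp=\id$, then $\Psi_p\Psi_q=\id$ on
$C(X_A,\Z)$.
\end{proposition}

\begin{proof}
A coboundary $b-b\circ\sigma$ has potential $b$, so $\Psi_p$ and $\Psi_q$
preserve coboundaries by \eqref{eq:pull} and density. Let $F$ be a potential of
$f\in C(X_A,\Z)$. Then $F\circ qp$ is a potential of $\Psi_p\Psi_q(f)$. Since
$qp\sim\id$, formula \eqref{eq:tele} shows that $F\circ qp-F$ extends to a
function $b\in C(X_A,\Z)$, which is zero if $qp=\id$. Hence
\begin{equation}\label{eq:inverse}
\Psi_p\Psi_q(f)=f+b-b\circ\sigma .
\end{equation}
The same holds with $p$ and $q$ exchanged, so the induced maps are mutually
inverse.

Take $p'$ as in Lemma \ref{lem:weak}(ii). It satisfies \eqref{eq:orbit} with
$k=0$, so $\Psi_{p'}$ sends nonnegative functions to nonnegative functions. On
cohomology $\Psi_p$ agrees with $\Psi_{p'}$, because both are inverse to
$\Psi_q$. Thus the map induced by $\Psi_p$ is positive, and by symmetry so is
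its inverse.
\end{proof}

\begin{proposition}\label{prop:spatial}
Suppose that $\tilde p:X_A\times I\to X_B\times I$ is a homeomorphism with
$\pr\,\tilde p=p\,\pr$. Then there is an isomorphism
$\Phi:\OA\otimes\cK_I\to\OB\otimes\cK_I$ with
$\Phi(\DA\otimes\cC_I)=\DB\otimes\cC_I$ and
\[
\Phi\circ(\rho^{A,\Psi_p(f)}_t\otimes\id)=(\rho^{B,f}_t\otimes\id)\circ\Phi,
\qquad f\in C(X_B,\Z),\ t\in\RZ .
\]
\end{proposition}

\begin{proof}
The map $\tilde p$ carries $\Omega_A\times I$ onto $\Omega_B\times I$, so
$We_z=e_{\tilde p(z)}$ defines a unitary between their $\ell^2$-spaces. For a
continuous injection $\alpha$ of a compact open subset of $X_A\times I$ into
$X_A\times I$, we have
\[
\pr\,\alpha\sim\pr
\iff p\,\pr\,\alpha\sim p\,\pr
\iff \pr\,\tilde p\,\alpha\,\tilde p^{-1}\sim\pr ,
\]
where the first equivalence is obtained by applying $p$ or $q$. Hence
conjugation by $\tilde p$ is a bijection between the two sets of prefix
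exchanges. Since $WT_\alpha W^*=T_{\tilde p\alpha\tilde p^{-1}}$,
Lemma \ref{lem:gen} shows that $\Phi=\Ad(W)$ maps $\OA\otimes\cK_I$ onto
$\OB\otimes\cK_I$.

On diagonal operators $\Ad(W)$ is composition with $\tilde p^{-1}$. It
therefore maps $C_0(X_A\times I)$ onto $C_0(X_B\times I)$, and sends
$U_t(F\circ p)\otimes1$ to $U_t(F)\otimes1$ for a potential $F$ of $f$. By
Lemma \ref{lem:pot} and \eqref{eq:pull}, these unitaries implement the two
actions in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coe}]
Apply the two propositions with $I$ a singleton, $\tilde p=p=h$ and $q=h^{-1}$,
noting that $\Psi_h(\Psi_{h^{-1}}(f))=f$.
\end{proof}

We turn to the converse direction, which is no harder for arbitrary functions
than for constants (cf.\ \cite[Theorem 3.3(i)]{Ma}).

\begin{proposition}\label{prop:converse}
Let $\Phi:\OA\to\OB$ be an isomorphism with $\Phi(\DA)=\DB$, and let
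$h:X_A\to X_B$ be the homeomorphism with $\Phi(a)=a\circ h^{-1}$ for $a\in\DA$.
Then $h$ is a continuous orbit equivalence. If moreover $g\in C(X_A,\Z)$ and
$f\in C(X_B,\Z)$ satisfy $\Phi\circ\rho^{A,g}_t=\rho^{B,f}_t\circ\Phi$ for all
$t$, then $g=\Psi_h(f)$.
\end{proposition}

\begin{proof}
Put $R=\sum_iS_i^*\in\OA$, $T=\Phi(R)$ and $\tau=h\sigma h^{-1}$. Represent
$\OB$ on any aperiodic orbit $\Omega$, and let $y\in\Omega$. The partial
isometries $\Phi(S_i^*)$ have initial projections $\chi_{h(U_i)}$, and $y$ lies
in exactly one of the sets $h(U_i)$. So $\|Te_y\|=1$. The relation
$aR=R(a\circ\sigma)$ for $a\in\DA$ gives $aTe_y=a(\tau y)Te_y$ for all
$a\in\DB$. Hence $\tau y\in\Omega$ and
\begin{equation}\label{eq:T}
Te_y=\lambda_ye_{\tau y},\qquad|\lambda_y|=1 .
\end{equation}

Choose a finite sum $T'=\sum_{\mu,\nu}c_{\mu\nu}S_\mu S_\nu^*$ in $\OB$ with
$\|T-T'\|<1/2$. Using $S_\mu S_\nu^*=\sum_jS_{\mu j}S_{\nu j}^*$, we may assume
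that all the words $\nu$ have the same length $n$. Fix an admissible word
$\nu j$ of length $n+1$. For $y=\nu z\in U_{\nu j}\cap\Omega$ we have
\[
T'e_y=\sum_{\mu:\ \mu j\text{ admissible}}c_{\mu\nu}\,e_{\mu z},
\]
and the points $\mu z$ are distinct because $z$ is not periodic. Comparing with
\eqref{eq:T}, we see that exactly one $\mu$ in this sum has $|c_{\mu\nu}|>1/2$,
and that $\tau y=\mu z$ for this $\mu$. But the coefficients depend only on
$\nu j$, and hence so does $\mu$. Thus $\sigma^{|\mu|}\tau=\sigma^n$ on
$U_{\nu j}\cap\Omega$, and by density on $U_{\nu j}$. This proves
$\tau\sim\id$, that is, $h\sigma\sim h$. By symmetry $h^{-1}$ is also an orbit
map.

For the last assertion, choose $\Omega_A,\Omega_B$ for $p=h$ as above, take
$\Omega=\Omega_B$, and let $F$ be a potential of $f$. Applying $\Phi$ to
$\rho^{A,g}_t(R)=RU_t(-g)$ gives
\[
U_t(F)\,T\,U_t(-F)=T\,U_t(-g\circ h^{-1}),\qquad t\in\RZ .
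\]
Evaluate both sides at $e_{h(x)}$ for $x\in\Omega_A$. By \eqref{eq:T} we get
$F(h(\sigma x))-F(h(x))=-g(x)$. So $g=\Psi_h(f)$ by \eqref{eq:pull} and
density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ev}]
By \eqref{eq:Psi} we have $\Psi_h(1)=l-k$. So a continuous orbit equivalence
$h$ is an eventual conjugacy if and only if $\Psi_h(1)=1$ and
$\Psi_{h^{-1}}(1)=1$. Each of these equalities implies the other, by
Proposition \ref{prop:coh}. Now use Theorem \ref{thm:coe} with $f=1$ for one
direction, and Proposition \ref{prop:converse} with $f=1$ and $g=1$ for the
other.
\end{proof}

\section{Flow equivalence and circle actions}

It remains to produce the maps $p$ and $\tilde p$ from a flow equivalence. For
a two-sided sequence $x$, write $x^+=(x_i)_{i\ge1}$.

\begin{lemma}\label{lem:flow}
If $\bar X_A$ and $\bar X_B$ are flow equivalent, there is a weak equivalence
$p:X_A\to X_B$.
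\end{lemma}

\begin{proof}
Identify the two suspension flows with one flow $Y$. The quotient maps
$\pi_A:\bar X_A\times\R\to Y$ and $\pi_B:\bar X_B\times\R\to Y$ are covering
maps, because $g_A$ and $g_B$ are bounded away from zero. Patching local lifts
over a clopen partition, we lift the map $x\mapsto\pi_A(x,0)$ to a continuous
map $(P,r):\bar X_A\to\bar X_B\times\R$. Do the same with $A$ and $B$
exchanged. Then
\[
\pi_A(x,t)=\pi_B(P(x),r(x)+t),\qquad \pi_B(y,t)=\pi_A(Q(y),s(y)+t).
\]
Two continuous lifts of one map differ by a locally constant power of
$\gamma_A$ or $\gamma_B$, respectively. Since
$\pi_A(\sigma x,0)=\pi_A(x,g_A(x))$, we obtain $a,c\in C(\bar X_A,\Z)$ with
\[
QP=\sigma^a,\qquad
(P(\sigma x),r(\sigma x))=\gamma_B^{c(x)}\bigl(P(x),r(x)+g_A(x)\bigr).
\]
Iterating the second identity gives
\[
(P(\sigma^nx),r(\sigma^nx))=\gamma_B^{c^n(x)}\bigl(P(x),r(x)+g_A^n(x)\bigr),
\qquad n\in\Zp .
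\]
The first coordinates show that $P\sigma^n=\sigma^{c^n}P$. The second
coordinates show that $c^n(x)\to+\infty$, since $r$ is bounded and
$g_A^n(x)\to+\infty$.

Next we make $P$ independent of the past. Let $L=\max c$. Choose $m\in\N$ so
that $(x_i)_{i>-m}$ determines $c(x)$ and $P(x)_1,\dots,P(x)_L$. It then
determines the same data at $\sigma^nx$ for every $n\ge0$. Given $j\ge1$, let
$n\ge0$ be least with $j\le c^{n+1}(x)$. Then
\[
P(x)_j=P(\sigma^nx)_{j-c^n(x)},\qquad 1\le j-c^n(x)\le L .
\]
So $(x_i)_{i>-m}$ determines $P(x)^+$, which means that $x^+$ determines
$P(\sigma^mx)^+$. Now $P\sigma^m$ is the first coordinate of the lift
$\gamma_B^{c^m}(P,r)$. Starting from this lift instead, and treating $Q$ in the
same way, we may assume that
\[
P(x)^+=p(x^+),\qquad Q(y)^+=q(y^+)
\]
for some maps $p:X_A\to X_B$ and $q:X_B\to X_A$.

Fixing an admissible past for each letter gives a continuous map
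$\iota:X_A\to\bar X_A$ with $\iota(x)^+=x$. Then $p=(P\iota)^+$ is continuous.
From $P\sigma=\sigma^cP$ and $QP=\sigma^a$ we get
\[
p\sigma=(P\sigma\iota)^+\sim(P\iota)^+=p,\qquad
qp=(QP\iota)^+\sim\iota^+=\id .
\]
By symmetry $q$ is an orbit map and $pq\sim\id$.
\end{proof}

\begin{lemma}\label{lem:lift}
If there is a weak equivalence $p:X_A\to X_B$, it can be chosen so that
$\pr\,\tilde p=p\,\pr$ for some homeomorphism
$\tilde p:X_A\times\N\to X_B\times\N$.
\end{lemma}

\begin{proof}
The set $p(X_A)$ is open by Lemma \ref{lem:weak}(i), so it contains pairwise
disjoint nonempty cylinders, one for each letter $j$ of $X_B$. By
irreducibility we can shrink the $j$th of them to a nonempty cylinder
$U_{\nu_jj}$, which $\sigma^{|\nu_j|}$ maps onto $U_j$. Replace $p$ by
$\sigma^{|\nu_j|}p$ on the clopen set $p^{-1}(U_{\nu_jj})$, for each $j$. This
does not change the $\sim$-class of $p$, and makes $p$ surjective.

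A surjective local homeomorphism between compact Hausdorff spaces is a finite
covering. So $X_B$ has a finite partition into clopen sets $E$, over each of
which $p$ is isomorphic to a projection $E\times\{1,\dots,n_E\}\to E$ with
$n_E\ge1$. Any choice of bijections $\{1,\dots,n_E\}\times\N\to\N$ now defines
$\tilde p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
Take $p$ and $\tilde p$ from Lemmas \ref{lem:flow} and \ref{lem:lift}, and let
$\Phi$ be the isomorphism of Proposition \ref{prop:spatial}. This gives (i). By
Lemma \ref{lem:weak}(ii), $p$ has a weak inverse $q$ which satisfies
\eqref{eq:orbit} with $k=0$. Then $\varphi=\Psi_q$ is positive, and (ii)
follows from Proposition \ref{prop:coh}.

Given $f\in C(X_A,\Z)$, take $b$ as in \eqref{eq:inverse} and put
$u^f_t=U_t(b)\otimes1$. This is a norm continuous unitary representation of
$\RZ$ fixed by $\rho^{A,f}\otimes\id$, and hence a one-cocycle. If $F$ is a
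potential of $f$, then $F+b$ is a potential of $\Psi_p(\varphi(f))$. By
Lemma \ref{lem:pot} and Proposition \ref{prop:spatial},
\[
\Phi\circ\Ad(u^f_t)\circ(\rho^{A,f}_t\otimes\id)
=\Phi\circ(\rho^{A,\Psi_p(\varphi(f))}_t\otimes\id)
=(\rho^{B,\varphi(f)}_t\otimes\id)\circ\Phi ,
\]
which is (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMNO}
{\sc C. Bleak, P. Cameron, Y. Maissel, A. Navas and F. Olukoya},
{\it The further chameleon groups of Richard Thompson and Graham Higman:
Automorphisms via dynamics for the Higman groups $G_{n,r}$},
arXiv:1605.09302.

\bibitem{BH}
{\sc M. Boyle and D. Handelman},
{\it Orbit equivalence, flow equivalence and ordered cohomology},
Israel J. Math. {\bf 95} (1996), 169--210.

\bibitem{BC}
{\sc K. A. Brix and T. M. Carlsen},
{\it $C^*$-algebras, groupoids and covers of shift spaces},
arXiv:1910.01938.

\bibitem{Br}
{\sc L. G. Brown},
{\it Stable isomorphism of hereditary subalgebras of $C^*$-algebras},
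Pacific J. Math. {\bf 71} (1977), 335--348.

\bibitem{BCW}
{\sc N. Brownlowe, T. M. Carlsen and M. F. Whittaker},
{\it Graph algebras and orbit equivalence},
arXiv:1410.2308.

\bibitem{CEOR}
{\sc T. M. Carlsen, S. Eilers, E. Ortega and G. Restorff},
{\it Flow equivalence and orbit equivalence for shifts of finite type and
isomorphism of their groupoids},
arXiv:1610.09945.

\bibitem{CR}
{\sc T. M. Carlsen and J. Rout},
{\it Diagonal-preserving gauge-invariant isomorphisms of graph
$C^*$-algebras},
arXiv:1610.00692.

\bibitem{CK}
{\sc J. Cuntz and W. Krieger},
{\it A class of $C^*$-algebras and topological Markov chains},
Invent. Math. {\bf 56} (1980), 251--268.

\bibitem{GNS}
{\sc R. I. Grigorchuk, V. V. Nekrashevich and V. I. Sushchanskii},
{\it Automata, dynamical systems, and groups},
Proc. Steklov Inst. Math. {\bf 231} (2000), 128--203.

\bibitem{HPP}
{\sc A. Hopenwasser, J. R. Peters and S. C. Power},
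{\it Subalgebras of graph $C^*$-algebras},
arXiv:math/0409075.

\bibitem{Ka}
{\sc K. Kawamura},
{\it Permutative representations of the Cuntz--Krieger algebras},
arXiv:math/0508273.

\bibitem{MaPacific}
{\sc K. Matsumoto},
{\it Orbit equivalence of topological Markov shifts and Cuntz--Krieger
algebras},
Pacific J. Math. {\bf 246} (2010), 199--225.

\bibitem{MaJOT}
{\sc K. Matsumoto},
{\it Strongly continuous orbit equivalence of one-sided topological Markov
shifts},
arXiv:1408.4501.

\bibitem{Ma}
{\sc K. Matsumoto},
{\it Continuous orbit equivalence, flow equivalence of Markov shifts and
circle actions on Cuntz--Krieger algebras},
arXiv:1501.06965.

\bibitem{MM1}
{\sc K. Matsumoto and H. Matui},
{\it Continuous orbit equivalence of topological Markov shifts and
Cuntz--Krieger algebras},
Kyoto J. Math. {\bf 54} (2014), 863--878.

\bibitem{MM2}
{\sc K. Matsumoto and H. Matui},
{\it Continuous orbit equivalence of topological Markov shifts and dynamical
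zeta functions},
arXiv:1403.0719.

\bibitem{Matui}
{\sc H. Matui},
{\it Homology and topological full groups of \'etale groupoids on totally
disconnected spaces},
Proc. London Math. Soc. {\bf 104} (2012), 27--56.

\bibitem{PS}
{\sc W. Parry and D. Sullivan},
{\it A topological invariant of flows on $1$-dimensional spaces},
Topology {\bf 14} (1975), 297--299.

\bibitem{Wi}
{\sc R. F. Williams},
{\it Classification of subshifts of finite type},
Ann. of Math. {\bf 98} (1973), 120--153; erratum, {\bf 99} (1974), 380--381.

\end{thebibliography}
\end{document}
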